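# Multi-vortices, sharp vorticity bounds and moduli for the BPS systems of the (generalized) Gross-Pitaevskii equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first-order Bogomol'nyi-Prasad-Sommerfield (BPS) system of Canfora and Pais for the two-dimensional Gross-Pitaevskii equation with interaction $|\Psi|^{2n}$ is studied for every real $n>1$. Its known vortex solutions contain a single vortex, of vorticity $1/(n+1)$. We determine all the finite vortex configurations that it supports on the plane, assuming no condition at the cores or at infinity. Vortices of vorticities $\nu_j$ can be placed at arbitrary prescribed points if and only if each $\nu_j$ is a multiple of $1/(n+1)$, each $\nu_j$ is smaller than $1/(n-1)$, and $\sum\nu_j>0$. In particular, there are new vortices of vorticity $2/3$ for $|\Psi|^4$ and $4/7$ for $|\Psi|^5$. A solution is determined by its vortices and by the value of the field at one point, and the solutions of small amplitude are parametrized completely. On a disc we also obtain single-valued multi-vortices of finite energy.

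## 1 Introduction

Topological solitons govern much of the non-perturbative physics of gauge theories, superconductors and superfluids. At a BPS point they obey first-order equations, and their slow dynamics can be studied on a moduli space. This requires knowing which solutions exist. For superconductors at critical coupling the answer is Taubes' theorem [3], which gives one solution for each choice of vortex positions.

For the Gross-Pitaevskii equation (GPE), a BPS system was found by Canfora and Pais [1], who extended it in [2] to an infinite family of interactions. The family includes the Lee-Huang-Yang term $|\Psi|^5$ and the three-body term $|\Psi|^6$. For each member they obtained a radial vortex of fractional vorticity, and they left the construction of multi-vortices open. Multi-vortices have since been found for a different BPS system, in chiral perturbation theory, which reduces to the Laplace equation [4].

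Two mathematical works are close to this problem. For integer $n$, the system of [2] is the flat-metric version of Witten's $A_n$ spin equation. Fan, Jarvis and Ruan [5] studied that equation on compact surfaces, obtaining radial examples, a residue-energy identity and compactness theorems. The system is also locally equivalent to $\triangle\phi=|\nabla\phi|^q$. Bidaut-Véron, García-Huidobro and Véron [6], extending work of Lions, classified the isolated singularities of one sign of this equation into weak and strong ones. To our knowledge, existence with prescribed vortices has not been established in either setting.

Three questions therefore arise. *Can several vortices coexist at arbitrary positions? Which vorticities are allowed? How many solutions share the same vortices?* We answer the first two completely. For the third we prove a rigidity theorem at all amplitudes and give an exact count at small amplitude.

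The proofs use Vekua's theory of generalized analytic functions [7] and the Keller-Osserman estimate [8]. We also borrow the action functional of Floer [9] and the use of winding numbers at punctures from Hofer, Wysocki and Zehnder [10].

The plan of the paper is the following. Section 2 reduces the BPS system to one master equation. Section 3 presents the results on the plane, and Section 4 those on a disc. Section 5 contains final remarks. The proofs are given in three appendices.

## 2 GPE, master equation and quantized vorticity

Write $z=x+iy$, $\bar\partial=\frac12(\partial_x+i\partial_y)$ and $\Psi=\rho e^{iS}$. Fix $n>1$ and $\kappa>0$; the sign of $\kappa$ can be absorbed in $S$. The BPS system of [2] is $2\bar\partial\bar\Psi=\kappa\Psi^n/\sqrt n$, that is,

$$2\bar\partial(\log\rho-iS)=\frac{\kappa}{\sqrt n}\,\rho^{n-1}e^{i(n+1)S}. \tag{1}$$

Differentiating once gives the GPE

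$$\triangle\Psi=\kappa^2|\Psi|^{2n-2}\Psi. \tag{2}$$

Let $P=\{p_1,\dots,p_N\}$ be a finite set. A *BPS configuration with vortices at $P$* consists of a smooth amplitude $\rho>0$ and a smooth velocity $\nabla S$ on $\mathbb C\setminus P$, such that (1) holds locally for some primitive $S$. The vorticity at $p_j$ is $\nu_j=\frac1{2\pi}\oint dS$. Zeros of $\rho$ count as vortices.

The left side of (1) is single-valued, so $e^{i(n+1)S}$ is single-valued too. Hence

$$\nu_j=\frac{m_j}{n+1},\qquad m_j\in\mathbb Z .$$

For integer $n$ this is the $(n+1)$-spin condition of [5]. We set $M=\sum_jm_j$ and

$$\alpha=\frac{n+1}{n-1},\quad \beta=\alpha-1,\quad \lambda=\frac1\alpha,\quad q=1+\lambda,\quad \mu=1-\lambda=\lambda\beta .$$

The single-valued field

$$F=\left(\frac{(n^2-1)\kappa}{2\sqrt n}\right)^{\alpha}\rho^{n+1}e^{-i(n+1)S}$$

turns (1) into the master equation

$$2\bar\partial F=\beta|F|^q . \tag{3}$$

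BPS configurations correspond one-to-one to nowhere vanishing solutions of (3) on $\mathbb C\setminus P$, and $F$ has winding number $-m_j$ around $p_j$. The radial vortices of [1,2] that extend to the whole plane are $F=-z^{-1}(A+|z|^\mu)^{-\alpha}$ with $A\ge0$.

We call the core at $p_j$ *weak* if $(z-p_j)^{m_j}F$ has a finite nonzero limit, so that $\rho\sim c|z-p_j|^{-\nu_j}$. We call it *strong* if $\rho\asymp|z-p_j|^{-1/(n-1)}$, where $\asymp$ means that the ratio lies between two positive constants. The radial vortex is weak for $A>0$ and strong for $A=0$.

## 3 Multi-vortices on the plane

**Theorem 1 (existence).** *Let $p_1,\dots,p_N$ be distinct points and let $\nu_j=m_j/(n+1)$ with $m_j\in\mathbb Z$. A BPS configuration on the plane with these vortices exists if and only if*

$$\nu_j<\frac1{n-1}\quad\text{for all }j,\qquad\sum_j\nu_j>0 . \tag{4}$$

*Equivalently, $m_j<\alpha$ for all $j$ and $M\ge1$.*

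**Theorem 2 (moduli).** *Fix vortex data satisfying (4), and choose the origin outside $P$.*

*(a) If $F_1,F_2$ are distinct configurations with these data, then $F_1(z)\ne F_2(z)$ for every $z\notin P$.*

*Moreover, there is $\varepsilon_0>0$ with the following properties.*

*(b) If $M\ge2$, then for each complex $c$ with $0<|c|\le\varepsilon_0$ exactly one configuration has $F(0)=c$.*

*(c) If $M=1$, then for each $0<\varepsilon\le\varepsilon_0$ exactly one configuration has $|F(0)|=\varepsilon$.*

*All the cores in (b) and (c) are weak.*

**Theorem 3 (cores and tails).** *Every core of a BPS configuration on the plane is weak or strong, and a strong core has $\nu_j>0$. Let $\nu=\sum\nu_j$. At infinity, $\rho\asymp|z|^{-\nu}$ if $\nu>1/(n-1)$, and $\rho\asymp|z|^{-1/(n-1)}$ if $\nu<1/(n-1)$.*

Appendix A proves Theorem 3 and the necessity of (4). Appendix B constructs the solutions, and Appendix C proves the uniqueness statements.

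### 3.1 The case of the $|\Psi|^4$ interactions

For $n=2$ the allowed nonzero vorticities are $\frac23,\frac13,-\frac13,-\frac23,-1,\dots$. Any number of the $\frac13$-vortices of [1] can be placed at arbitrary points. The pair $(\frac23,-\frac13)$ exists at every separation, while the pair $(\frac13,-\frac13)$ exists at none.

The radial $\frac13$-vortex has $\rho\asymp1/|z|$ at infinity, so its particle number diverges. By Theorem 3, every configuration with weak cores and $\nu>1$ has $\int\rho^2<\infty$. Four $\frac13$-vortices are an example.

### 3.2 The case of the $|\Psi|^5$ and $|\Psi|^6$ interactions

For $n=5/2$ the positive vorticities are $\frac27$, found in [2], and $\frac47$. For $n=3$ the only positive vorticity is $\frac14$. The value $\frac12$ lies exactly on the threshold in (4) and is excluded. In both cases every negative multiple of the unit occurs, provided that the total is positive.

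### 3.3 General considerations on quantum mixtures

The two-component system of [2] is $2\bar\partial\bar\Psi_a=g_a\Psi_1\Psi_2$ for $a=1,2$. If $g_1g_2\neq0$, the substitution $\Psi_1=\Psi/g_2$, $\Psi_2=\Psi/g_1$ reduces it to (1) with $n=2$ and $\kappa=\sqrt2$. Every configuration of Section 3.1 therefore gives a multi-vortex of the mixture.

## 4 Finite energy: the case of a disc

By (4), a solution on the plane has at least one vortex with $\nu_j>0$. Its amplitude diverges there, so its energy needs a core cutoff, as in [1,2]. For $n\ge2$ that vortex is also fractional. Both features can be avoided in a bounded region.

**Theorem 4.** *Let $P$ lie inside a disc and let all $m_j\le-1$. Prescribe a smooth positive amplitude on the boundary circle, and the phase of $F$ at one boundary point. Then exactly one BPS configuration on the closed disc has these data and weak cores. Its energy is finite. If all $\nu_j$ are integers, $\Psi$ is a single-valued classical solution of (2) on the whole disc.*

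The proof, in Sections B.2 and C.3, is a direct application of Vekua's methods.

## 5 Final remarks

The multi-vortex problem of [1,2] has a positive answer for every $n>1$, and the obstructions are exactly those in (4). The nonlinearity fixes both the unit of vorticity, $1/(n+1)$, and its strict upper bound, $1/(n-1)$. As in Taubes' theorem, the positions are free. In contrast with it, each choice of positions leaves a family of solutions. At small amplitude this family has one real parameter when $M=1$ and two when $M\ge2$.

By Theorem 2(a), $F(0)$ labels the solutions at all amplitudes. We have not determined its full range beyond $|F(0)|\le\varepsilon_0$.

## Appendix A. Behaviour near a vortex and at infinity

Throughout the appendices, $0\notin P$ and

$$d(z)=\operatorname{dist}(z,P),\qquad R(z)=\prod_j(1-z/p_j)^{-m_j}.$$

In this appendix $F$ is any BPS configuration on the plane, and the constants $C$ do not depend on $F$.

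### A.1 A priori estimates

Equation (2) gives $\triangle\rho=\rho|\nabla S|^2+\kappa^2\rho^{2n-1}\ge\kappa^2\rho^{2n-1}$. By the Keller-Osserman estimate [8], a nonnegative solution of this inequality on a disc of radius $d$ is at most $Cd^{-1/(n-1)}$ at the centre. Hence $P$ is nonempty and

$$|F|\le Cd^{-\alpha}. \tag{A.1}$$

**Lemma 1.** *Let $w$ be smooth on $\mathbb C\setminus P$, with $f=\bar\partial w$. Suppose $|f|\le C/d$ and $\operatorname{Re}w\le C(1+|\log d|)$. Then*

$$w(z)-w(0)=Tf(z):=-\frac1\pi\int f(\zeta)\Big(\frac1{\zeta-z}-\frac1\zeta\Big)d^2\zeta .$$

*Moreover, $|Tf(z)-Tf(z')|\le C\delta\log(e/\delta)$ when $\delta=|z-z'|/d(z)\le\frac12$, and $|Tf|\le C(1+|\log d|)$.*

*Proof.* We have

$$|Tf(z)-Tf(z')|\le C\sum_j\int\frac{|z-z'|\,d^2\zeta}{|\zeta-p_j||\zeta-z||\zeta-z'|}.$$

Each term is scale invariant, and rescaling to $|z-p_j|=1$ gives the first bound. The second follows by joining $z$ to $0$ in $O(1+|\log d(z)|)$ steps with $\delta\le\frac12$.

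The function $e^{w-Tf}$ is holomorphic and zero-free off $P$. It has at most power growth at $P$ and at infinity, so it is rational. Its logarithm is single-valued, so it has no zero or pole in $P$. It is therefore constant. ∎

The function $w=\log(F/R)$ is single-valued, and $|\bar\partial w|=\frac\beta2|F|^\lambda$. By (A.1), Lemma 1 applies to it. Interior Schauder estimates then give $|\nabla^lw|\le C_ld^{-l}$ for all $l\ge1$.

### A.2 The equation on a cylinder

An *end* is a neighbourhood of some $p_j$ or of infinity. Use polar coordinates $r=e^t$, $\theta$, centred at $p_j$ or at $0$ respectively. Put $k=m_j-1$ at $p_j$ and $k=M-1$ at infinity, and define

$$G=r^\alpha e^{i\theta}F=e^{v+i\chi},\qquad s=e^{\lambda v}.$$

Then $G$ has winding number $-k$ in $\theta$. Equation (3) becomes $G_t+iG_\theta=\beta(G+|G|^q)$, or

$$v_t-\chi_\theta=\beta(1+s\cos\chi),\qquad\chi_t+v_\theta=-\beta s\sin\chi. \tag{A.2}$$

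By Section A.1, on each end $v$ is bounded above and the derivatives of $v$ and $\chi$ are bounded. Write $\langle\cdot\rangle$ for the average over $\theta$. Then

$$\langle v\rangle'=\beta-k+\beta\langle s\cos\chi\rangle,\qquad s\le Ce^{\lambda\langle v\rangle}. \tag{A.3}$$

If (A.2) holds with $s=\sigma(v)$ for any smooth function $\sigma$, differentiating and substituting gives

$$v_{tt}+v_{\theta\theta}=\beta(\sigma'-\sigma)(v_t\cos\chi-v_\theta\sin\chi)+\beta^2\sigma(\sigma+\cos\chi). \tag{A.4}$$

Define $H(G)=|G|^\mu/\mu+\operatorname{Re}G$. Its differential is

$$dH=e^{\mu v}(a_1\,dv+a_2\,d\chi),\qquad a_1=1+s\cos\chi,\quad a_2=-s\sin\chi .$$

In the closed unit disc, $H$ increases strictly along each ray from $0$. The $t$-independent solutions obey the ordinary differential equation

$$i\gamma'=\beta(\gamma+|\gamma|^q), \tag{A.5}$$

which conserves $H$ and has unique solutions. Along its nonzero orbits,

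$$(s\sin\chi)'=-\beta\big[s\cos\chi+s^2(\cos^2\chi+\lambda\sin^2\chi)\big].$$

Hence $\int s\cos\chi\,d\theta<0$ over a period. Since $\chi'=-\beta(1+s\cos\chi)$, a nonzero orbit that makes $l$ clockwise turns in a period $\tau$ satisfies

$$2\pi l<\beta\tau. \tag{A.6}$$

**Lemma 2.** *Every sequence $t_i$ tending to an end has a subsequence along which $G(t_i,\cdot)$ converges uniformly to a solution $\gamma$ of (A.5). Either $\gamma\equiv0$, or $0<|\gamma|\le1$ and $0\le k<\beta$.*

*Proof.* The action $\mathcal A(t)=\langle\mu^{-1}|G|^\mu\chi_\theta+\beta H(G)\rangle$ is bounded. By (A.2),

$$\mathcal A'=\langle|G|^\mu(v_t^2+\chi_t^2)\rangle\ge C^{-1}\langle|G_t|^2\rangle .$$

So $G_t$ is square integrable on the end. The translates $G(t_i+\cdot,\cdot)$ are precompact in $C^1_{\rm loc}$, and their limits are independent of $t$.

A nonzero limit vanishes nowhere, by uniqueness for (A.5). At the maximum of $v$, (A.4) gives $s+\cos\chi\le0$, so $|\gamma|\le1$. Then $\chi'\le0$, so $k\ge0$. Finally, (A.6) with $\tau=2\pi$ gives $k<\beta$. ∎

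### A.3 The end at infinity

If some limit in Lemma 2 is nonzero, then $k\ge0$. Otherwise $s\to0$, so $\langle v\rangle'\to\beta-k$. Since $v$ is bounded above, this forces $k\ge\beta$. In both cases $M\ge1$.

If $k>\beta$, all the limits vanish. Then (A.3) shows that $s$ decays exponentially and that $\langle v\rangle-(\beta-k)t$ is bounded. Thus $|F|\asymp r^{-M}$.

If $k<\beta$, (A.3) gives $\langle v\rangle'>0$ whenever $\langle v\rangle$ is sufficiently negative. So $v$ is bounded below, and $|F|\asymp r^{-\alpha}$. These are the tails in Theorem 3.

### A.4 The cores

If $\langle v\rangle$ is bounded below as $t\to-\infty$, the core is strong and Lemma 2 gives $1\le m_j<\alpha$. Otherwise $G\to0$ uniformly along a sequence of circles. We show that in this case $k<\beta$ and the core is weak.

Suppose that $k\ge\beta$. For small $h_0>0$, the set $\Gamma=\{|G|<1,\ H=h_0\}$ is a closed orbit of (A.5) around $0$, on which $a_1>0$. Its time form is $d\eta=-d\chi/(\beta a_1)$. By (A.6), its period satisfies $\tau>2\pi/\beta$.

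Fix $t_1$. By Sard's theorem, we can choose $h_0$ to be a regular value of $h=H\circ G$, so small that $G(t_1,\cdot)$ lies outside $\Gamma$. Choose $t_0<t_1$ with $G(t_0,\cdot)$ inside $\Gamma$.

Let $\mathcal C$ be the preimage of $\Gamma$ in $t_0<t<t_1$, oriented as the boundary of the preimage of its interior. It is a finite union of smooth closed curves, homologous to a circle $t=\mathrm{const}$. Therefore

$$\int_{\mathcal C}d\theta=2\pi,\qquad\int_{\mathcal C}d\eta=k\tau .$$

Equations (A.2) give

$$h_t\,d\theta-h_\theta\,dt=e^{\mu v}\big[a_1d\chi-a_2dv+\beta(a_1^2+a_2^2)d\theta\big].$$

On $\mathcal C$ we have $a_1dv+a_2d\chi=0$, so the right side equals $\beta e^{\mu v}(a_1^2+a_2^2)(d\theta-d\eta)$. The left side is the outward flux of $\nabla h$, which is positive. Hence $d\eta<d\theta$ along $\mathcal C$, and $k\tau<2\pi$. This contradicts $k\tau\ge\beta\tau>2\pi$. Thus $k<\beta$, that is, $m_j<\alpha$.

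Now (A.3) gives $\langle v\rangle'\ge(\beta-k)/2$ whenever $\langle v\rangle$ is sufficiently negative. Once this happens, it persists at all earlier times. So $s$ decays exponentially as $t\to-\infty$, and $|F|\asymp r^{-m_j}$ as in Section A.3.

It follows that $|\bar\partial w|=O(r^{-\lambda m_j})$ with $\lambda m_j<1$. Hence $\bar\partial w\in L^p$ near $p_j$ for some $p>2$. By Lemma 1, $w$ extends across $p_j$ as a continuous $W^{1,p}$ function, and the core is weak. This proves Theorem 3 and the necessity of (4).

## Appendix B. Construction of the multi-vortices

On the disc $B_L=\{|z|<L\}$ we use the operator

$$T_Lf(z)=-\frac1\pi\int_{B_L}\left(\frac{f(\zeta)}{\zeta-z}-\frac{z\overline{f(\zeta)}}{L^2-z\bar\zeta}\right)d^2\zeta .$$

For $p>2$ it is bounded from $L^p(B_L)$ to $C^{1-2/p}(\overline{B_L})$. It satisfies $\bar\partial T_Lf=f$, and $T_Lf$ is real on $|z|=L$ [7].

### B.1 The plane

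Assume (4), and put $k=M-1\ge0$. Fix $r_0$ with $P\subset B_{r_0}$, and let $L\ge2r_0$. We solve a truncated equation for $F=Re^w$ on $B_L$. The boundary phase is chosen so that the truncation is never active.

**The truncation.** Let $\Lambda=|R|$ for $|z|<r_0$ and $\Lambda=|z|^{-\alpha}$ for $|z|\ge r_0$. Choose a smooth $\sigma$ with $\sigma(v)=e^{\lambda v}$ for $v\le0$ and $1<\sigma(v)\le2$ for $v>0$. Define

$$\mathcal N(w)=\frac\beta2\,\Lambda^\lambda\,\sigma\Big(\log\frac{|F|}\Lambda\Big)\frac{|F|}F .$$

Where $|F|\le\Lambda$, the equation $\bar\partial w=\mathcal N(w)$ coincides with (3). Everywhere $|\mathcal N(w)|\le\beta\Lambda^\lambda$. Since $\lambda m_j<1$, we have $\Lambda^\lambda\in L^p_{\rm loc}$ for some $p>2$. Outside $B_{r_0}$, $\Lambda^\lambda=1/|z|$.

**The boundary phase.** Let $\chi_*$ solve

$$\chi_*'=-(b+2\beta\cos\chi_*),\qquad\chi_*(0)=\pi,\qquad b=\sqrt{k^2+4\beta^2}. \tag{B.1}$$

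For $k=0$ the solution is constant. For $k\ge1$ one turn takes time $2\pi/\sqrt{b^2-4\beta^2}=2\pi/k$. In both cases $\chi_*(\theta)+k\theta$ is $2\pi$-periodic.

We impose $\arg G=\chi_*(\theta+\theta_0)$ on $|z|=L$, that is,

$$\operatorname{Im}w=\chi_*(\theta+\theta_0)-\theta-\arg R(Le^{i\theta}).$$

The right side is periodic because $M=k+1$. Its oscillation is bounded independently of $L$ and $\theta_0$, and its mean is a constant minus $k\theta_0$. Let $g_{\theta_0}$ be the holomorphic function on $B_L$ with this boundary imaginary part and with $\operatorname{Re}g_{\theta_0}(0)=0$.

**The fixed point.** Fix $\varepsilon>0$ and $\vartheta\in\mathbb R$. For $w\in C(\overline{B_L})$, set $f=\mathcal N(w)$ and

$$\mathcal K(w)=\log\varepsilon+T_Lf-\operatorname{Re}T_Lf(0)+g_{\theta_0}.$$

If $k=0$, take $\theta_0=0$. If $k\ge1$, let $\theta_0$ solve $\operatorname{Im}\mathcal K(w)(0)=\vartheta$, which is an affine equation of slope $-k$.

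The map $\mathcal K$ is continuous and has precompact range, so Schauder's theorem gives a fixed point $w$. It solves $\bar\partial w=\mathcal N(w)$ with the required boundary phase. By elliptic regularity it is smooth on $r_0<|z|\le L$.

For $|z|\le r\le L/2$ we have

$$|w(z)-w(0)|\le C_r, \tag{B.2}$$

with $C_r$ independent of $L$, $\varepsilon$ and $\vartheta$. There are three contributions to check.

- The Cauchy part of $T_Lf(z)-T_Lf(0)$ has kernel $z/(\zeta(\zeta-z))$. This kernel is locally in $L^{p/(p-1)}$ and is $O(|\zeta|^{-2})$ at infinity.
- The reflected part is at most $CrL^{-2}\int|f|\le Cr/L$.
- The Schwarz formula gives $|g_{\theta_0}(z)-g_{\theta_0}(0)|\le Cr/L$.

Since $\operatorname{Re}w(0)=\log\varepsilon$, there is $\varepsilon_0>0$, independent of $L$ and $\vartheta$, such that $|F|\le\Lambda$ on $|z|\le r_0$ whenever $\varepsilon\le\varepsilon_0$.

**The truncation is inactive.** On $r_0<|z|\le L$ we have $v=\log(|F|/\Lambda)$, and (A.2) holds with $s=\sigma(v)$. Suppose that $v$ has a positive maximum on the closed annulus. At that point $1<\sigma\le2$.

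The maximum is not on the inner circle, where $v\le0$. It is not interior, because (A.4) would give $v_{tt}+v_{\theta\theta}>0$. On the outer circle, (A.2) and (B.1) give

$$v_t=\beta-b-\beta(2-\sigma)\cos\chi\le\beta-2\beta+\beta(2-\sigma)=\beta(1-\sigma)<0 .$$

This is impossible at a maximum on that circle. Hence $|F|\le\Lambda$ on $B_L$, and $F$ solves (3).

**The limit.** By (B.2) and the local $L^p$ bound on $\bar\partial w$, the functions $w-w(0)$ are uniformly Hölder continuous on compact sets. Let $L\to\infty$ along a subsequence on which they converge locally uniformly and $e^{w(0)}$ converges.

The limit $F=Re^w$ solves (3) on $\mathbb C\setminus P$, with $w$ continuous on $\mathbb C$. It therefore has exactly the prescribed vortices, all weak. It satisfies $|F(0)|=\varepsilon$, and $F(0)=\varepsilon e^{i\vartheta}$ if $M\ge2$. This proves Theorem 1 and the existence statements in Theorem 2.

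### B.2 The disc

Let $K$ be the maximum of the prescribed boundary values of $|F|$. Choose a smooth, bounded, positive $\sigma$ with $\sigma(v)=e^{\lambda v}$ for $v\le\log K$. With $F=Re^w$, put $f=\frac\beta2\sigma(\log|F|)\,|F|/F$ and consider the map

$$w\mapsto iT_L(-if)+g+ic .$$

Here $g$ is holomorphic, and its boundary real part is the prescribed value of $\log|F/R|$. The real constant $c$ is chosen to give the prescribed phase at the marked point. Since $f$ is bounded, Schauder's theorem gives a fixed point.

Put $v=\log|F|$. The computation leading to (A.4), done in Cartesian coordinates, gives $\triangle v=\beta^2\sigma^2>0$ at every critical point of $v$. Also $v\to-\infty$ at $P$. Hence $|F|\le K$, and $F$ solves (3).

Near $p_j$ we have $|\nabla\Psi|\le Cr^{|\nu_j|}(r^{-1}+|\nabla w|)$ with $\nabla w\in L^2$, so the energy is finite. If all $\nu_j$ are integers, $\Psi$ is a bounded single-valued solution of (2) off $P$. Its singularities are then removable.

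## Appendix C. Uniqueness and moduli

We use the similarity principle [7]. Let $p>2$, and let $D\in W^{1,p}_{\rm loc}$ satisfy $|\bar\partial D|\le A|D|$ on a domain, with $A\in L^p_{\rm loc}$. Then locally $D$ is a holomorphic function times $e^\varphi$, with $\varphi$ continuous. Thus $D\equiv0$, or its zeros are isolated and have positive index.

### C.1 Proof of Theorem 2(a)

Let $D=F_1-F_2\not\equiv0$. By (3),

$$|\bar\partial D|\le\tfrac12q\beta\max(|F_1|,|F_2|)^\lambda|D|, \tag{C.1}$$

so the similarity principle applies off $P$. On an end, let $\ell(t)$ be the winding number of $G_1-G_2$ on a circle free of zeros. It is nondecreasing in $t$, and $D$ has winding number $\ell-1$. We claim that

$$\ell\le-k\ \text{ near infinity},\qquad\ell\ge-k\ \text{ near each }p_j . \tag{C.2}$$

Given (C.2), consider the region between a large circle and small circles around the $p_j$. The number of zeros of $D$ in it is at most $-M+\sum m_j=0$, which proves (a). By Theorem 3, the following four cases cover every end.

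**Case 1: $k\ge1$, and $G_1,G_2$ do not both tend to zero.** By Lemma 2, along some sequence $t_i$ they converge to solutions $\gamma_1,\gamma_2$ of (A.5), not both zero.

Fix a zero-free circle $t=t_*$, and replace $G_2(t,\theta)$ by the solution $G_2(t,\theta+\delta)$. A small $\delta$ does not change $\ell(t_*)$. A nonzero limit is nonconstant because $k\ge1$, so we can choose $\delta$ to make $\gamma_1\not\equiv\gamma_2$.

By uniqueness for (A.5), $\gamma_1-\gamma_2$ then vanishes nowhere. Suppose, say, that $H(\gamma_2)\le H(\gamma_1)$. Since $H$ increases along rays in the unit disc, $\gamma_1-a\gamma_2$ also vanishes nowhere for $0\le a<1$. So $\gamma_1-\gamma_2$ has the winding number of $\gamma_1$, which is $-k$. Hence $\ell(t_i)=-k$ for large $i$, and monotonicity gives (C.2) at $t_*$.

**Case 2: the end is infinity, and either $k=0$ or both $G_a\to0$.** Suppose that $\ell\ge1-k$ from some time on. The function $J(t)=\langle\log|G_1-G_2|\rangle$ is continuous. Away from a discrete set of times, the equation for $G$ gives

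$$J'\ge\ell+\beta-q\beta\max_\theta\max(s_1,s_2).$$

If $k=0$, Lemma 2 gives $s_a\le1+o(1)$. Then $J'\ge1-\lambda\beta-o(1)=\lambda-o(1)$, which contradicts the boundedness of $G_1-G_2$.

If both $G_a\to0$, then $J'\ge1+\beta-k-o(1)$. But (A.3) gives $J\le(\beta-k)t+o(t)$, again a contradiction.

**Case 3: both cores at $p_j$ are weak.** Then $D/R$ lies in $W^{1,p}$ near $p_j$, and the coefficient in (C.1) lies in $L^p$. By the similarity principle, $D/R$ has nonnegative winding number. This is (C.2).

**Case 4: $m_j=1$.** For either type of core, $|F_1|$ and $|F_2|$ tend to infinity at $p_j$. Fix a small circle around $p_j$ on which $D\ne0$.

For small $a\ne0$, the function $D_a(z)=F_1(z)-F_2(z-a)$ has the same winding number as $D$ on this circle. It has winding number $-1$ around each of $p_j$ and $p_j+a$, and its zeros have positive index. So the winding number of $D$ is at least $-2$ on every such circle. In particular, the zeros of $D$ do not accumulate at $p_j$.

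The function $1/F_2$ extends continuously by $0$ at $p_j$, with local degree one. It therefore takes all sufficiently small values in any neighbourhood of $p_j$. So for $z_1\neq p_j$ close to $p_j$, there is $z_2\neq p_j$ close to $p_j$ with $F_2(z_2)=F_1(z_1)$. We have $z_2\ne z_1$ because $D(z_1)\ne0$.

For $a=z_1-z_2$, the function $D_a$ vanishes at $z_1$. Its winding number on the fixed circle is thus at least $-1$, which is (C.2).

This proves (a). Part (b) follows from (a) and Section B.1.

### C.2 Proof of Theorem 2(c)

Let $M=1$. Stokes' theorem and (A.1) give the following analogue of the residue identity of [5]:

$$Q(F):=\frac1{2\pi i}\oint_{|z|=r_0}F\,dz=-\frac\beta{2\pi}\int_{|z|>r_0}|F|^q<0 .$$

Suppose that there are distinct solutions with $|F_1(0)|=|F_2(0)|=\varepsilon$ for arbitrarily small $\varepsilon$. By Section C.1, $D$ has no zeros, and equality holds in (C.2). So Lemma 1 applies to $\log(D/R)$, as well as to $\log(F_1/R)$ and $\log(F_2/R)$.

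The $\bar\partial$-derivatives of these three functions are bounded by $C\max_a|F_a|^\lambda\le C/d$. By Lemma 1 applied to the $F_a$, they tend to zero locally uniformly off $P$ as $\varepsilon\to0$. Dominated convergence then gives, uniformly on $|z|=r_0$,

$$F_a=F_a(0)R\,(1+o(1)),\qquad D=D(0)R\,(1+o(1)).$$

Put $c_a=F_a(0)\lim_{z\to\infty}zR(z)$, a nonzero number. Integrating over the circle,

$$Q(F_a)=c_a(1+o(1)),\qquad Q(F_1)-Q(F_2)=(c_1-c_2)(1+o(1)).$$

By the first relation, $c_1$ and $c_2$ both have argument $\pi+o(1)$. They are distinct and have equal modulus, so $c_1-c_2$ has argument $\pm\pi/2+o(1)$. This contradicts the second relation, whose left side is real. Decreasing $\varepsilon_0$ proves (c).

### C.3 Uniqueness on the disc

Given two solutions as in Theorem 4, let $u=\log(F_1/F_2)$, normalized to vanish at the marked boundary point. It is continuous on the closed disc, and $\operatorname{Re}u=0$ on the boundary. By (3), $|\bar\partial u|\le C|u|$.

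Set $\varphi=T_L(\bar\partial u/u)$, with the quotient taken to be zero where $u=0$. Then $ue^{-\varphi}$ is holomorphic. Its real part vanishes on the boundary, since $\varphi$ is real there, so it is constant. It vanishes at the marked point, so $u\equiv0$. This completes the proof of Theorem 4.
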